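# A short proof that polynomial spaces are locally Paley–Wiener

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Huang recently proved that the polynomial reproducing kernels of a Bernstein–Markov measure on a centrally symmetric convex body converge, at scale $1/n$, to a Paley–Wiener kernel. We give a short elementary proof of this theorem at full strength, by computing the Fourier transform of a limit kernel directly. The proof uses no pluripotential theory, no Paley–Wiener theorem and no norm-preserving recovery of band-limited functions. A separate final section removes the symmetry hypothesis.

## 1. Introduction

### The theorem

Let $\Pi_n$ be the space of complex polynomials of total degree at most $n$ in $d$ variables. Let $E\subset\mathbb R^d$ be a convex body and $\mu$ a finite positive measure with support $E$. Write $\|\cdot\|_E$ for the supremum norm on $E$ and $\|\cdot\|_\mu$ for the $L^2(\mu)$ norm. We make two assumptions.

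* **(BM)** $\|p\|_E\le B_n\|p\|_\mu$ for all $p\in\Pi_n$, where $\log B_n=o(n)$.
* **(D)** On an open set $\Omega\subset\operatorname{int}E$ we have $d\mu=w\,dt$, with $w$ positive and continuous.

For a real orthonormal basis $(e_j)$ of $\Pi_n$ in $L^2(\mu)$, put $K_n(z,z')=\sum_je_j(z)e_j(z')$ for $z,z'\in\mathbb C^d$.

Suppose $E=-E$, and let $E^*=\{y: t\cdot y\le1\text{ for all }t\in E\}$ be the polar body. For $x\in\operatorname{int}E$ define

$$
g_x(y)=\frac{y}{\sqrt{1-(x\cdot y)^2}},\qquad A_x=\operatorname{conv}\{g_x(y):y\in\partial E^*\}.
$$

This is a symmetric convex body containing $E^*$. It depends continuously on $x$ in the Hausdorff metric, because $g_x(y)$ is jointly continuous.

**Theorem 1** (Huang [H, Theorem 1.1]). *Assume $E=-E$, (BM) and (D). Then*

$$
\frac1{n^d}K_n\Big(x+\frac un,\,x+\frac vn\Big)\longrightarrow\frac1{(2\pi)^dw(x)}\int_{A_x}e^{i(u-v)\cdot\xi}\,d\xi \tag{1}
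$$

*uniformly for $(x,u,v)$ in compact subsets of $\Omega\times\mathbb C^d\times\mathbb C^d$.*

### Previous work

For $d=1$ this is Lubinsky's sine-kernel theorem [L1]. More general one-dimensional results are due to Totik [T] and to Eichinger, Lukić and Simanek [ELS]. Kroó and Lubinsky [KL] treated the ball and the simplex by comparison with explicit kernels. Berman and Ortega-Cerdà [BO, §1.7] asked what happens beyond the known examples.

Theorem 1 is the foundation of the sampling and cubature results in [H], which we do not revisit. To my knowledge, its only previous proof is the one in [H, §2]. That proof has four parts.

1. The Lundin–Baran formula for the Siciak extremal function, the Bernstein–Walsh inequality and the Paley–Wiener theorem confine the spectra of limits to $A_x$.
2. A recovery theorem realizes every smooth amplitude supported inside $A_x$ by polynomials with the exact limiting norm. It approximates $A_x$ by polytopes, lifts the amplitude to a higher-dimensional simplex with a partition of unity, and localizes the resulting wave packets by Poisson summation.
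3. The kernel is obtained from the norms of linear combinations of point evaluations, by polarization.
4. Compactness and recovery are checked again for moving centres.

### What is new

Our contribution is a simpler proof. We take one section $f$ of a limit kernel and compute $\widehat f$.

* **Outside $A_x$.** On an ellipse inscribed in $E$, a polynomial is a trigonometric polynomial, so it has no high frequencies. This gives $\widehat f=0$ off $A_x$ and replaces part 1.
* **Inside $A_x$.** We apply the reproducing identity to one explicit polynomial, a plane wave times a peak. In the limit this identity is the formula for $\widehat f(\xi)$. Frequencies are never superposed and no limiting norm is computed, so parts 2 and 3 are not needed.

The centre moves from the start, which removes part 4. The tools are Montel's theorem, dominated convergence and Plancherel's theorem. Section 2 is the entire proof.

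Several ingredients are borrowed. Normal families were brought to universality problems by Lubinsky [L2]. Inscribed ellipses are Sarantopoulos's device for Bernstein inequalities [S]. The peak is of the classical Fejér–Jackson type. From [H] we keep three ideas, but quote no result: comparison with a product weight on a small cube, a damping factor that absorbs $B_n$, and sharing the degree among Chebyshev polynomials of linear forms.

Section 3 extends (1) to all convex bodies, which answers the first question of Problem 1 in [H].

## 2. Proof of Theorem 1

The right side of (1) is continuous in $(x,u,v)$. By compactness, it suffices to take an arbitrary sequence $x_n\to x$ in $\Omega$ and show that

$$
k_n(u,v)=n^{-d}K_n(x_n+u/n,\ x_n+v/n)
$$

converges to the right side of (1) locally uniformly on $\mathbb C^{2d}$.

Write $A=A_x$ and $\widehat f(\xi)=\int f(u)e^{-iu\cdot\xi}\,du$. Throughout, $n$ is large and constants $C$ do not depend on $n$. Choose $\rho>0$ with $x+[-2\rho,2\rho]^d\subset\Omega$, and put $Q=x+[-\rho,\rho]^d$.

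### Step 1. Passing to a limit

We claim that for each $R>0$,

$$
|K_n(z,z')|\le C_R\,n^d\qquad\text{if }\operatorname{Re}z,\operatorname{Re}z'\in Q\text{ and }|\operatorname{Im}z|,|\operatorname{Im}z'|\le R/n. \tag{2}
$$

In the coordinates $s=(z-x)/(2\rho)$, the measure $\mu$ dominates a positive multiple of $\prod_j\frac2\pi\sqrt{1-s_j^2}\,ds$ on $[-1,1]^d$. The orthonormal polynomials of this product weight are products of the Chebyshev polynomials $U_m(\cos\theta)=\sin((m+1)\theta)/\sin\theta$. Hence

$$
K_n(z,\bar z)=\sup_{0\ne p\in\Pi_n}\frac{|p(z)|^2}{\|p\|_\mu^2}\le C\sum_{m_1+\dots+m_d\le n}\ \prod_{j=1}^d|U_{m_j}(s_j)|^2 .
$$

On the strip $|\operatorname{Re}\zeta|\le\frac12$, the function $\theta=\arccos\zeta$ satisfies $|\theta'|=1/|\sin\theta|=|1-\zeta^2|^{-1/2}\le2$. Therefore $|U_m(\zeta)|\le2e^{2(m+1)|\operatorname{Im}\zeta|}$ there. So the sum has $O(n^d)$ uniformly bounded terms, and Cauchy–Schwarz gives (2).

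By (2) and Montel's theorem, it remains to identify the limit of any locally uniformly convergent subsequence of $(k_n)$. The limit is entire, so it is enough to do this for real arguments. Pass to such a subsequence, fix $v\in\mathbb R^d$, and set

$$
p_n(t)=n^{-d}K_n(t,\ x_n+v/n),\qquad f(u)=\lim_n k_n(u,v)=\lim_np_n(x_n+u/n).
$$

By (2),

$$
|p_n|\le C\ \text{ on }Q,\qquad n^d\|p_n\|_\mu^2=k_n(v,v)\le C. \tag{3}
$$

Thus $f$ is bounded on $\mathbb R^d$. Substituting $t=x_n+u/n$ in $n^d\int_Q|p_n|^2w\,dt$ and applying Fatou's lemma shows that $f\in L^2(\mathbb R^d)$. By Fourier inversion, the theorem will follow from

$$
\widehat f(\xi)=\frac{e^{-iv\cdot\xi}}{w(x)}\,\mathbf 1_A(\xi)\qquad\text{for almost every }\xi. \tag{4}
$$

### Step 2. Formula (4) outside $A$

Let $\xi_0\notin A$. Choose $b\in\mathbb R^d$ and $\varepsilon>0$ such that $|b\cdot\xi|<1$ on $A$ and $b\cdot\xi_0>1+\varepsilon$. By the definition of $A$, the first condition says that

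$$
(x\cdot y)^2+(b\cdot y)^2<1\qquad\text{for all }y\in\partial E^*.
$$

Fix $u\in\mathbb R^d$. For large $n$, the same inequalities hold with $a_n=x_n+u/n$ in place of $x$. By Cauchy–Schwarz, the ellipse $\gamma_n(\theta)=a_n\cos\theta+b\sin\theta$ then satisfies $\gamma_n(\theta)\cdot y\le1$ for all $y\in E^*$. Since $E^{**}=E$, we have

$$
\gamma_n(\theta)\in E,\qquad \gamma_n(\theta)=a_n+\theta b+O(\theta^2)\quad\text{uniformly in }n. \tag{5}
$$

Consider the trigonometric polynomial

$$
\tau_n(\theta)=p_n(\gamma_n(\theta))\Big(\frac{1+\cos\theta}2\Big)^{\lfloor\varepsilon n\rfloor},
$$

whose degree is at most $(1+\varepsilon)n$. It has two properties.

* *The $\tau_n$ are uniformly bounded.* For a small fixed $\delta>0$ and $|\theta|\le\delta$, we have $\gamma_n(\theta)\in Q$, and (3) applies. For $\delta\le|\theta|\le\pi$, the first factor is at most $CB_n=e^{o(n)}$ by (BM) and (3), while the second is exponentially small.
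* *For each real $s$, $\tau_n(s/n)\to f(u+sb)$.* Indeed, $\gamma_n(s/n)=x_n+(u+sb+o(1))/n$, and the second factor tends to $1$.

Choose a Schwartz function $\psi$ on $\mathbb R$ such that $\Psi(\omega)=\int\psi(s)e^{i\omega s}ds$ vanishes for $|\omega|\le1+\varepsilon$ and $\Psi(b\cdot\xi_0)\ne0$. The function $\tau_n(s/n)$ is a linear combination of exponentials $e^{i\omega s}$ with $|\omega|\le1+\varepsilon$, so $\int\tau_n(s/n)\psi(s)\,ds=0$. Dominated convergence gives

$$
\int_{\mathbb R}f(u+sb)\,\psi(s)\,ds=0\qquad\text{for every }u\in\mathbb R^d .
$$

Taking the Fourier transform in $u$, we get $\widehat f(\xi)\Psi(b\cdot\xi)=0$ almost everywhere. So $\widehat f=0$ almost everywhere near $\xi_0$. This proves (4) outside $A$.

### Step 3. Formula (4) inside $A$

**A plane wave.** Let $y\in\partial E^*$ and $\alpha\ge0$. Put $N=\lfloor\alpha n\rfloor$, $\theta=\theta(t)=\arccos(y\cdot t)$ and $\theta_n=\theta(x_n)$. For $t\in E$ define

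$$
W_n(t)=e^{-iN\theta_n}\Big(\cos N\theta+i\,\frac{\sin\theta}{\sin\theta_n}\,\sin N\theta\Big). \tag{6}
$$

This is an even trigonometric polynomial in $\theta$ of degree at most $N+1$. It is therefore a polynomial in $\cos\theta=y\cdot t$ of degree at most $\alpha n+1$. Since $|y\cdot x|<1$, we have $|W_n|\le1/\sin\theta_n\le C$ on $E$.

At $t=x_n+u/n$, the ratio $\sin\theta/\sin\theta_n$ tends to $1$. As $\nabla\theta(x)=-g_x(y)$, it follows that

$$
W_n(x_n+u/n)=e^{iN(\theta-\theta_n)}+o(1)\longrightarrow e^{-i\alpha\, u\cdot g_x(y)}.
$$

**A peak.** Let $\varepsilon>0$ and $L=\operatorname{diam}E$, and choose odd integers $m=m_n$ with $m/n\to\varepsilon L$. Because $m$ is odd,

$$
S_m(s)=\frac{\sin(m\arcsin s)}{ms}
$$

is a polynomial of degree $m-1$. On $[-1,1]$ it satisfies $|S_m(s)|\le\min\{1,1/(m|s|)\}$. Put

$$
\Phi_n(t)=\prod_{j=1}^dS_m\Big(\frac{t_j-x_{n,j}}L\Big)^{d+1},\qquad \varphi(u)=\prod_{j=1}^d\Big(\frac{\sin u_j}{u_j}\Big)^{d+1}.
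$$

Then $\Phi_n(x_n+u/n)\to\varphi(\varepsilon u)$. The factor belonging to the largest $|t_j-x_{n,j}|$ gives $|\Phi_n(t)|\le C(1+n|t-x_n|)^{-d-1}$ on $E$.

**The reproducing identity.** Fix $0<\lambda<1$, and let $\varepsilon>0$ satisfy $\lambda+d(d+1)L\varepsilon<1$. Each $\xi\in\lambda A$ is a finite sum $\sum_j\alpha_jg_x(y_j)$ with $y_j\in\partial E^*$, $\alpha_j\ge0$ and $\sum_j\alpha_j=\lambda$.

Let $q_n$ be the product of $\Phi_n$ and the waves (6) for the pairs $(y_j,\alpha_j)$. Its degree is at most $(\lambda+d(d+1)L\varepsilon+o(1))n$, so $q_n\in\Pi_n$ for large $n$. Moreover,

$$
q_n(x_n+u/n)\to e^{-iu\cdot\xi}\varphi(\varepsilon u),\qquad |q_n(t)|\le C(1+n|t-x_n|)^{-d-1}\ \text{ on }E. \tag{7}
$$

The reproducing property of $K_n$ reads

$$
q_n(x_n+v/n)=n^d\int_Ep_nq_n\,d\mu .
$$

The set $E\setminus Q$ contributes $O(1/n)$ to the right side, because $|q_n|\le Cn^{-d-1}$ there and $\int|p_n|\,d\mu\le C$ by (3). On $Q$, substitute $t=x_n+u/n$. By (3) and (7), the new integrand is dominated by $C(1+|u|)^{-d-1}$. Letting $n\to\infty$ gives

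$$
e^{-iv\cdot\xi}\varphi(\varepsilon v)=w(x)\int_{\mathbb R^d}f(u)\varphi(\varepsilon u)e^{-iu\cdot\xi}\,du\qquad\text{for all }\xi\in\lambda A .
$$

As $\varepsilon\to0$, we have $\varphi(\varepsilon v)\to1$ and $f\varphi(\varepsilon\,\cdot)\to f$ in $L^2$. By Plancherel's theorem, $w(x)\widehat f(\xi)=e^{-iv\cdot\xi}$ almost everywhere on $\lambda A$. Letting $\lambda\uparrow1$ completes the proof of (4), and of Theorem 1. ∎

## 3. Removing the symmetry

This section is not needed for Theorem 1. Unlike Section 2, it uses results from pluripotential theory.

Let $E$ be any convex body. Its Siciak extremal function

$$
V_E(z)=\sup\{\tfrac1n\log|p(z)|:\ n\ge1,\ p\in\Pi_n,\ \|p\|_E\le1\}
$$

is continuous on $\mathbb C^d$ and vanishes on $E$; see [BLMR, §1]. Burns, Levenberg, Ma'u and Révész [BLMR, §§3–4] proved the following two facts.

* **(a)** The Baran metric $\delta_B(x,b)=\lim_{s\downarrow0}V_E(x+isb)/s$ exists, is continuous on $\operatorname{int}E\times\mathbb R^d$, and is a norm in $b$.
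* **(b)** For $b\neq0$, the number $1/\delta_B(x,b)$ is the supremum of those $\beta>0$ for which some ellipse $x+c(\cos\theta-1)+\beta b\sin\theta$, with $c\in\mathbb R^d$, lies in $E$.

Now let $A_x$ be the convex body with support function $\delta_B(x,\cdot)$. For $E=-E$ this agrees with the earlier definition [BLMR, §3].

**Theorem 2.** *Under (BM) and (D), the conclusion of Theorem 1 holds for every convex body $E$, with this $A_x$.*

Linear forms no longer supply enough plane waves, so we use all polynomials. Put

$$
G_x=\Big\{\frac{\nabla P(x)}{\ell\sqrt{1-P(x)^2}}:\ \ell\ge1,\ P\in\Pi_\ell\text{ real},\ \|P\|_E\le1,\ |P(x)|<1\Big\}.
$$

Baran's inequality states that $G_x\subset A_x$; see [B] and [BLMR, §4]. We need its sharpness, which I have not found in the literature for general convex bodies.

**Proposition 3.** *For every convex body $E$ and every $x\in\operatorname{int}E$, we have $A_x=\overline{\operatorname{conv}}\,G_x$.*

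*Proof.* Fix $b\in\mathbb R^d$ and put $h(t)=\sup_{g\in G_t}g\cdot b$ for $t\in\operatorname{int}E$. We must show that $\delta_B(x,b)\le h(x)$. Applying the definition of $G_t$ to real parts of constant multiples of $F$ gives

$$
|\partial_bF(t)|\le\ell\,h(t)\,\|F\|_E\qquad\text{for every complex }F\in\Pi_\ell. \tag{8}
$$

For $0<\eta<1$ and $x'$ close enough to $x$, the map

$$
t\mapsto(1-\eta)t+\eta\big(x+(x'-x)/\eta\big)
$$

sends $E$ into $E$ and $x$ to $x'$. Composing polynomials with this map shows that $(1-\eta)h(x')\le h(x)$. So, given $\sigma>h(x)$, there is a ball $D\subset\operatorname{int}E$ centred at $x$ on which $h\le\sigma$.

Let $r(t)=1-|t-x|^2/(2\operatorname{diam}E)^2$. There are constants $c_0,C_0>0$ such that $r\le e^{-c_0}$ on $E\setminus D$ and $|\partial_br|\le C_0r$ on $E$. Fix an integer $j\ge1$. By continuity of $V_E$, there is $s_0>0$ such that $jV_E(t+isb)\le c_0$ for $t\in E$ and $0\le s\le s_0$.

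Take any $p\in\Pi_n$ with $\|p\|_E\le1$, and for $0\le s\le s_0$ set

$$
F_s(t)=p(t+isb)^j\,r(t)^n,\qquad M(s)=\|F_s\|_E .
$$

Then $M(0)\le1$, and $|F_s|\le1$ on $E\setminus D$ by the choice of $s_0$. Since $F_s\in\Pi_{(j+2)n}$, inequality (8) gives, on $D$,

$$
|\partial_sF_s|=\Big|\partial_bF_s-n\frac{\partial_br}{r}F_s\Big|\le n\kappa M(s),\qquad\kappa=(j+2)\sigma+C_0 .
$$

Together these bounds imply $M(s)\le1+n\kappa\int_0^sM$. Gronwall's inequality yields

$$
|p(x+isb)|^j=|F_s(x)|\le e^{n\kappa s}.
$$

Since $s_0$ does not depend on $n$ or $p$, we get $V_E(x+isb)\le s\kappa/j$ for $s\le s_0$. Thus $\delta_B(x,b)\le\kappa/j$. Let $j\to\infty$ and then $\sigma\downarrow h(x)$. ∎

*Proof of Theorem 2.* By (a), $A_x$ is a symmetric convex body depending continuously on $x$. The initial reduction and Step 1 are unchanged.

In Step 2, the choice of $b$ means that $\delta_B(x,b)<1$. By (a), $\delta_B(a_n,b)<1$ for large $n$. By (b) and the convexity of $E$, some ellipse

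$$
\gamma_n(\theta)=a_n+c_n(\cos\theta-1)+b\sin\theta
$$

lies in $E$. Necessarily $|c_n|\le\operatorname{diam}E$. So (5) holds, and the rest of Step 2 applies unchanged.

In Step 3, let $g\in G_x$ arise from $P\in\Pi_\ell$. Use (6) with $\theta(t)=\arccos P(t)$ and $N=\lfloor\alpha n/\ell\rfloor$. Then $W_n$ has degree at most $\alpha n+\ell$ and is uniformly bounded on $E$. Since $\nabla\theta(x)=-\ell g$, we have $W_n(x_n+u/n)\to e^{-i\alpha\,u\cdot g}$.

By Proposition 3, $\operatorname{int}A_x\subset\operatorname{conv}G_x$. The rest of Step 3 therefore applies to every $\xi\in\lambda\operatorname{int}A_x$, which suffices for (4). ∎

**Remark.** By [BLMR, Theorem 1.1], the Monge–Ampère measure $(dd^cV_E)^d$ has density $d!\operatorname{vol}(A_x)$ in the interior of $E$. By Proposition 3 this equals $d!\operatorname{vol}(\operatorname{conv}G_x)$. This is the identity that Baran conjectured for nonsymmetric convex bodies, as recorded in [R, Conjecture B].
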